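\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Jst}{J_{\mathrm{st}}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}
\title{Families of proper holomorphic embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\{J_b\}_{b\in B}$ be a continuous family of complex structures on an open surface $X$, where $B$ is an arbitrary topological space. We show that the Riemann surfaces $(X,J_b)$ admit proper holomorphic embeddings into $\CC^3$ which depend continuously on $b$ and whose projections to the three coordinate planes $\CC^2$ are proper immersions. For a smooth family, the embeddings can be chosen to depend smoothly on $b$.
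\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By the theorem of Remmert, Narasimhan and Bishop, an open Riemann surface can be properly holomorphically embedded in $\CC^3$ and properly holomorphically immersed in $\CC^2$; see \cite[Theorem 2.4.1]{Fbook}. Forstneri\v c \cite{F} developed approximation theory for a family $\{J_b\}_{b\in B}$ of complex structures on a fixed open surface $X$. He asked whether such embeddings and immersions can be chosen to depend continuously, or smoothly, on the parameter $b$ \cite[Problem 8.7 (a)]{F}.

Two partial answers are known. Drinovec Drnov\v sek and Kali\v snik \cite[Theorem 1.1]{DK} obtained continuous families of proper holomorphic \emph{maps} to $\CC^2$ when $B$ is metrisable. Alarc\'on and Forstneri\v c \cite[Corollary 1.3]{AF} then obtained continuous families of proper holomorphic \emph{immersions} into $\CC^2$ when $B$ is a compact Euclidean neighbourhood retract. They left open noncompact parameter spaces, smooth dependence, and embeddings. For the last of these they suggested that transversality might succeed in targets of sufficiently large dimension.

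We give an affirmative answer to all of \cite[Problem 8.7 (a)]{F}, with no condition on the parameter space.

\begin{theorem}\label{main}
Let $B$ be any topological space, and let $\{J_b\}_{b\in B}$ be a continuous family of complex structures of class $C^{(k,\alpha)}$, $k\in\ZZ_+$, $0<\alpha<1$, on a smooth, connected, open, oriented surface $X$. There is a continuous map $F=(F_1,F_2,F_3):B\times X\to\CC^3$ with the following properties for every $b\in B$.
\begin{enumerate}[\rm (a)]
\item $F(b,\cdot):(X,J_b)\to\CC^3$ is a proper holomorphic embedding.
\item $(F_i,F_j)(b,\cdot):(X,J_b)\to\CC^2$ is a proper holomorphic immersion for $i\ne j$.
\item $(\Re F_i,\Re F_j)(b,\cdot):(X,J_b)\to\RR^2$ is a proper harmonic map for $i\neq j$.
\end{enumerate}
If $B$ is a smooth manifold and the family is smooth on $B\times X$, then $F$ can be chosen smooth.
\end{theorem}

Here and below, smooth means $C^\infty$. Parts (b) and (c) contain the two results quoted above, as well as \cite[Corollary 1.2 and Theorem 1.3]{DK}. Families of embeddings were previously constructed in special situations: by Di Salvo, Ritter and Wold \cite{DRW} for certain families of planar domains, with target $\CC^2$, and by Forstneri\v c \cite{Funiv} for Teichm\"uller families of punctured compact surfaces, with a target of unspecified dimension.

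The dimension in (b) cannot be lowered, since the disc carries no proper holomorphic function. Lowering it in (a) would, already when $B$ is a point, solve the classical problem of embedding open Riemann surfaces in $\CC^2$, which we do not address.

Part (a) cannot be reached by a general position argument, because families of embeddings are not dense. For instance, let $B=X=\CC$ and $G_b(z)=(z^2,z^3-z,bz)$. The map $(b,z,w)\mapsto G_b(z)-G_b(w)$ has a nondegenerate zero at $(0,1,-1)$, so every continuous family close to $G$ has a noninjective member. We shall instead make each component injective on most of the surface.

\begin{theorem}\label{univalent}
Let $X$, $B$ and $\{J_b\}_{b\in B}$ be as in Theorem \ref{main}, let $N\in\NN$, and let $\rho:X\to\RR$ be continuous. There are continuous functions $F_1,\dots,F_N:B\times X\to\CC$ and, for each $b\in B$, pairwise disjoint closed sets $E_{1,b},\dots,E_{N,b}\subset X$ such that for all $i$ and $b$:
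\begin{enumerate}[\rm (a)]
\item $F_i(b,\cdot)$ is $J_b$-holomorphic on $X$;
\item $F_i(b,\cdot)$ is injective and has no critical points on $X\setminus E_{i,b}$;
\item $\Re F_i(b,\cdot)\ge\rho$ on $X\setminus E_{i,b}$.
\end{enumerate}
If $B$ is a smooth manifold and the family is smooth, then the $F_i$ can be chosen smooth.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{univalent} with $N=3$ and an exhaustion function $\rho$, and fix $b$. Two distinct points of $X$ meet at most two of the sets $E_{i,b}$, so the remaining function separates them. For $i\ne j$, every point lies outside $E_{i,b}$ or outside $E_{j,b}$. Hence $F_i(b,\cdot)$ and $F_j(b,\cdot)$ have no common critical point, and $\max\{\Re F_i(b,\cdot),\Re F_j(b,\cdot)\}\ge\rho$ on $X$. This gives (a)--(c).
\end{proof}

Alarc\'on and Forstneri\v c \cite[Section 1]{AF} also asked about families of properly embedded minimal surfaces and null curves. We obtain them from dimension six on; the lower dimensions are not treated here.

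\begin{corollary}
Under the hypotheses of Theorem \ref{main}, for every $n\ge 6$ there are continuous families of proper conformal minimal embeddings $(X,J_b)\to\RR^n$ and of proper holomorphic null embeddings $(X,J_b)\to\CC^n$.
\end{corollary}

\begin{proof}
A holomorphic embedding into $\CC^3=\RR^6$ is conformal and harmonic. The map $(F,\mathrm{i}F)$ into $\CC^6$ is null, that is, the squares of the differentials of its components add up to zero. For $n>6$, add zero components.
\end{proof}

The next corollary is a counterpart of \cite[Corollary 1.4]{DK} in which the curves have no singularities. It shows, for example, that a closed complex curve in $\CC^3$ can pass from the conformal type of the plane to that of the disc while remaining embedded.

\begin{corollary}
Any two complex structures $J_0,J_1$ of class $C^{(k,\alpha)}$ on $X$ which induce the given orientation lie in a continuous family $\{J_b\}_{b\in[0,1]}$ that is realised by an isotopy of proper holomorphic embeddings $(X,J_b)\to\CC^3$.
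\end{corollary}

\begin{proof}
Interpolate linearly between the Beltrami coefficients of $J_0$ and $J_1$, taken with respect to a smooth complex structure, and apply Theorem \ref{main}.
\end{proof}

Theorem \ref{univalent} is proved in Section \ref{sec:proof} by induction over an exhaustion of $X$ by compact sets $K_n$. As in \cite{DK,AF}, we rely on Forstneri\v c's Runge theorem for families \cite{F}, and on the idea of Alarc\'on and L\'opez \cite{AL} of making different components large on complementary parts of the surface. The counting argument above resembles the use of coverings in Ostrand's work \cite{O} on superpositions.

The new difficulty is to keep a function injective while its domain grows. We cut $X$ along $N$ parallel systems of lines, and apply to all of them a Dehn twist supported in a collar of $\partial K_n$ of small width $t=t(b)$. After the twist, the pieces between the cuts are joined to $K_n$ only by long thin channels. We lay each channel, with bounded dilatation, along an arc that leads to larger values of the real part, and we squeeze everything beyond the channel into a tiny disc. The resulting map is not holomorphic, but the quasiconformal correction that makes it so tends to the identity as $t\to0$. Stretching a surface along an arc in this way is akin to the exposing of boundary points by Forstneri\v c and Wold \cite{FW}. The only geometric choice that depends on $b$ is the number $t(b)$, and any sufficiently small value will do. This is why the topology of $B$ plays no role.

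\section{Preliminaries}\label{sec:prelim}

We write $\NN=\{1,2,\dots\}$ and $\ZZ_+=\NN\cup\{0\}$, and we fix $0<\alpha<1$. Manifolds are Hausdorff, second countable and without boundary, and surfaces are smooth and oriented. A complex structure on a surface $Y$ is an endomorphism $J$ of $TY$ with $J^2=-\Id$. All our complex structures are locally of class $C^\alpha$ and induce the given orientation. The standard structure on $\CC$ is $\Jst$.

As in \cite{F,DK}, a family $J=\{J_b\}_{b\in B}$ is \textbf{continuous of class $C^{(k,\alpha)}$} if $b\mapsto J_b$ is continuous in the $C^{k,\alpha}$ norm on each relatively compact domain. A function $f$ on an open subset of $B\times Y$ is \textbf{$J$-holomorphic} if it is continuous and every $f_b=f(b,\cdot)$ is $J_b$-holomorphic. A \textbf{planar embedding} is an injective $C^1$ map from a surface to $\CC$ with positive Jacobian.

Until the proof of Theorem \ref{univalent}, the space $B$ is metrisable. We shall often use the following consequence of the existence of partitions of unity. Suppose that each point of $B$ has a neighbourhood $B_0$ and a number $c>0$ such that some statement about $(b,s)$ holds on $B_0\times(0,c]$. Then there is a continuous function $s_0:B\to(0,\infty)$ such that the statement holds whenever $0<s\le s_0(b)$.

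It is convenient to work with a class of families that is stable under composition.

\begin{definition}
A family of tensor fields on $Y$, parametrised by $B$, is \textbf{regular} if it is continuous on $B\times Y$ and every point of $B\times Y$ has a neighbourhood $B_0\times Y_0$ such that the $C^\alpha(Y_0)$ norms of the fields are bounded for $b\in B_0$. A family of functions $u_b:Y\to\CC$ is \textbf{regular} if it is continuous on $B\times Y$, each $u_b$ is of class $C^1$, and the family $du_b$ is regular.
\end{definition}

A continuous family of class $C^{(k,\alpha)}$ is regular. Conversely, by interpolation, a regular family of complex structures is continuous of class $C^{(0,\alpha')}$ for $0<\alpha'<\alpha$. If $u$ is a regular family of planar embeddings, then $u_b^*\Jst$ is regular. Regularity is also preserved under pullback by $\sigma_{t(b)}$, where $\sigma_t$ is a smooth family of local diffeomorphisms and $t$ is a continuous function on $B$.

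A compact set in an open surface is \textbf{Runge} if its complement has no relatively compact component. We need the following parts of \cite[Theorem 1.1]{F}.

\begin{theorem}[Forstneri\v c]\label{runge}
Let $J$ be a regular family of complex structures on an open surface $Y$, let $L\subset Y$ be a compact Runge set, and let $u$ be $J$-holomorphic on a neighbourhood of $B\times L$.
\begin{enumerate}[\rm (a)]
\item For every continuous $\epsilon:B\to(0,\infty)$ there is a $J$-holomorphic function $f$ on $B\times Y$ with $|f_b-u_b|<\epsilon(b)$ on $L$ for all $b$.
\item Suppose that $B$ is a smooth manifold, $J$ is smooth, and $u$ has continuous derivatives of all orders in $b$. Then $u$ is smooth. Given $l\in\NN$, one can choose $f$ in {\rm (a)} so that $b\mapsto f_b$ is of class $C^l$ with values in $C^1(\overline D)$ for every domain $D\Subset Y$, and so that the approximation includes the derivatives in $b$ of order at most $l$.
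\end{enumerate}
\end{theorem}

If $J,J'$ are two complex structures, the $J'$-holomorphic functions are the solutions of $\bar\partial v=\mu\,\partial v$. Here $\partial,\bar\partial$ refer to $J$, and $\mu$ is the Beltrami coefficient of $J'$ with respect to $J$. At each point,
\[
d(J,J')=\log\frac{1+|\mu|}{1-|\mu|}
\]
is a distance between complex structures, and it is invariant under diffeomorphisms. If $J,J'$ are determined by Riemannian metrics with $c^{-1}\fm\le\fm'\le c\,\fm$, then $d(J,J')\le\log c$. We use four classical facts; see \cite{AB}, \cite[Chapters 4, 5 and 15]{AIM} and \cite[Chapter II]{LV}.

\begin{enumerate}[(Q1)]
\item A $W^{1,2}_{\rm loc}$ solution of a Beltrami equation with a $C^\alpha$ coefficient, $|\mu|\le c<1$, is locally of class $C^{1,\alpha}$. Its $C^{1,\alpha}$ norm on a relatively compact subdomain is at most a constant times its supremum norm. The constant depends only on $c$, $\|\mu\|_{C^\alpha}$ and the domains. In particular, if $J$ is regular, then so is every $J$-holomorphic function.

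\item If a complex structure $J$ on $\CC$ equals $\Jst$ for $|z|>R$, there is a unique $J$-holomorphic diffeomorphism $w:\CC\to\CC$ with $w(z)=z+O(1/z)$ at infinity, called the principal solution. For fixed $R$ it depends analytically, in the uniform norm, on the Beltrami coefficient $\mu\in L^\infty$. Whatever the size of $\mu$, we have
\begin{equation}\label{koebe}
|w(z)-z|\le 3R\min\{1,R/|z|\}.
\end{equation}
Indeed, $w$ is univalent for $|z|>R$, so $|w|\le 2R$ for $|z|\le R$ by Koebe's theorem. For $|z|>R$, apply the Schwarz lemma to $w(z)-z$.

\item A uniformly bounded sequence of quasiconformal embeddings of a plane domain, with uniformly bounded dilatation, has a locally uniformly convergent subsequence.

\item Let $D$ be a smoothly bounded relatively compact domain in an open Riemann surface. There is a bounded linear operator $T$ from $(0,1)$-forms of class $L^4(D)$ to $W^{1,4}(D)\subset C(\overline D)$ with $\bar\partial T=\Id$. It is given by the Cauchy kernel of Behnke and Stein \cite{BS}, and is bounded by the Calder\'on--Zygmund inequality.
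\end{enumerate}

In the situation of (Q4), suppose that $\|\mu\|_\infty\|\partial T\|\le\frac12$. For $\phi\in W^{1,4}(D)$ set
\begin{equation}\label{proj}
\Pi_\mu\phi=\phi+T(\Id-\mu\,\partial T)^{-1}(\mu\,\partial\phi-\bar\partial\phi).
\end{equation}
Substitution shows that $v=\Pi_\mu\phi$ solves $\bar\partial v=\mu\,\partial v$. The operator $\Pi_\mu$ depends analytically on $\mu\in L^\infty$, and there is a constant $c$, independent of $\mu$ and $\phi$, such that
\begin{equation}\label{projest}
\sup_D|\Pi_\mu\phi-\phi|\le c\,\|\mu\,\partial\phi-\bar\partial\phi\|_{L^4(D)}.
\end{equation}

The next proposition allows us to modify planar embeddings. It is important that $\epsilon$ does not depend on the structure $J'$.

\begin{proposition}\label{patch}
Let $u$ be a regular family of planar embeddings of a surface $U$, not necessarily connected. Let $\chi:U\to[0,1]$ be smooth with compact support, let $C$ be a compact, possibly empty, subset of $\Int\{\chi=1\}$, and let $D\subset U$ be an open neighbourhood of $\supp\chi$. There is a continuous function $\epsilon:B\to(0,\infty)$ with the following property.

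Suppose that $b\in B$, that $J'$ is a complex structure on $D$ which equals $u_b^*\Jst$ on $D\setminus C$, and that $v$ is $J'$-holomorphic with $|v-u_b|<\epsilon(b)$ on $D$. Then $\tilde u=u_b+\chi(v-u_b)$ is a planar embedding of $U$.
\end{proposition}

\begin{proof}
Choose a compact neighbourhood $C'$ of $C$ in $G=\Int\{\chi=1\}$. On $D\setminus C$, the function $v-u_b$ is holomorphic for $u_b^*\Jst$. By (Q1), its $C^1$ norm on $\supp\chi\setminus\Int C'$ is at most a constant times $\epsilon(b)$, and the constant is locally bounded in $b$. We can therefore choose $\epsilon$ so that $\tilde u$ has positive Jacobian on $U\setminus C'$.

On $G$ we have $\tilde u=v$. No component of $G$ is contained in $C'$, since $U$ has no compact component. Thus $v$ is holomorphic and nonconstant on each component of $G$. It follows that every point of $U$ is isolated in its $\tilde u$-fibre and has positive local degree.

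The map $\tilde u\circ u_b^{-1}$ extends by the identity to a map $\CC\to\CC$ which is the identity outside a compact set, and hence has degree one. All its local degrees are positive, so each fibre is a single point of local degree one. Therefore $\tilde u$ is injective, and $v$ has no critical point in $G$.
\end{proof}

We now prove that a holomorphic function survives a large change of the complex structure, provided that the change is concentrated near finitely many arcs and has bounded dilatation away from finitely many points.

\begin{proposition}\label{stability}
Let $\{\tilde J_{b,0}\}_{b\in B}$ be a regular family of complex structures on a connected open surface $Y$. Let $g$ be a regular family of $\tilde J_{b,0}$-holomorphic functions on $Y$ which are planar embeddings on an open set $U\subset Y$. Let $\Lambda_t\subset U$, $0\le t\le t_1$, be compact sets increasing with $t$, such that $\Lambda_0=\bigcap_{t>0}\Lambda_t$ is a finite union of disjoint smooth arcs. Let $P\subset\Lambda_0$ be finite. Suppose that $\tilde J_{b,t}$, $(b,t)\in B\times(0,t_1)$, is a regular family of complex structures on $Y$ such that:
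\begin{enumerate}[\rm (1)]
\item $\tilde J_{b,t}=\tilde J_{b,0}$ on $Y\setminus\Lambda_t$;
\item $\limsup_{t\to0}\sup_Q d(\tilde J_{b,t},\tilde J_{b,0})<\infty$ for every $b\in B$ and compact $Q\subset Y\setminus P$;
\item $\lim_{b\to b_0}\sup_t\sup_Q d(\tilde J_{b,t},\tilde J_{b_0,t})=0$ for every $b_0\in B$ and compact $Q\subset Y$.
\end{enumerate}
Given an open set $D\Subset Y$ and a continuous $\epsilon:B\to(0,\infty)$, there are a continuous function $t_0:B\to(0,t_1)$ and a regular family of $\tilde J_{b,t}$-holomorphic functions $v_{b,t}$ on $D$, defined for $0<t\le t_0(b)$, such that $|v_{b,t}-g_b|<\epsilon(b)$ on $D$.
\end{proposition}

\begin{proof}
Choose a smooth function $\chi:U\to[0,1]$ with compact support which equals $1$ near $\Lambda_{t_1}$. After enlarging $D$, we may assume that it is a smoothly bounded domain containing $\supp\chi$. Fix $b_0\in B$. It suffices to construct $v_{b,t}$ for $b$ in a neighbourhood $B_0$ of $b_0$ and all small $t$, so that $v_{b,t}\to g_b$ uniformly on $B_0\times D$ as $t\to0$. A locally finite partition of unity on $B$ then combines these local families into the required one.

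We first straighten the structures $\tilde J_{b_0,t}$. Use $z=g_{b_0}$ to regard $U$ as an open subset of $\CC$. By (1), $\tilde J_{b_0,t}|_U$ extends by $\Jst$ to $\CC$. Let $w_t$ be its principal solution, so that $w_t$ is holomorphic on $\CC\setminus\Lambda_t$. We claim that
\begin{equation}\label{wt}
w_t\to\Id\quad\text{locally uniformly on $\CC$ as $t\to0$}.
\end{equation}
By \eqref{koebe}, (2) and (Q3), every sequence $t\to0$ has a subsequence along which $w_t$ converges locally uniformly on $\CC\setminus P$ to a continuous function $w$. This function is holomorphic off the $C^1$ arcs forming $\Lambda_0$, hence on $\CC\setminus P$ by Morera's theorem. By \eqref{koebe}, $w(z)-z$ is bounded and vanishes at infinity, so $w=\Id$. Thus $w_t\to\Id$ locally uniformly on $\CC\setminus P$. The homeomorphism $w_t$ maps a small disc about a point of $P$ onto the region enclosed by the image of its boundary circle, and \eqref{wt} follows.

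Set $h_t=z+\chi\,(w_t-z)$. By Proposition \ref{patch} and its proof, for small $t$ this is a diffeomorphism of $\CC$ which is the identity outside $\supp\chi$. We may therefore regard it as a diffeomorphism of $Y$ with $h_t(D)=D$. By (Q1) and (Q2), it is locally of class $C^{1,\alpha}$ and depends continuously on $t$ in the $C^1$ topology. As $t\to0$, we have $h_t\to\Id$ uniformly on $Y$, and by the Cauchy estimates also in $C^1$ on compact subsets of $Y\setminus\Lambda_0$. On $\Int\{\chi=1\}$, the map $h_t$ is holomorphic from $\tilde J_{b_0,t}$ to $\tilde J_{b_0,0}$. Consequently
\begin{equation}\label{straight}
\sup_Y d\big((h_t)_*\tilde J_{b_0,t},\tilde J_{b_0,0}\big)\to0\quad\text{as }t\to0.
\end{equation}

Now let $b$ vary. Apply (Q4) to $D\subset(Y,\tilde J_{b_0,0})$. Let $\mu_{b,t}$ and $\mu_{b,0}$ be the Beltrami coefficients of $(h_t)_*\tilde J_{b,t}$ and $\tilde J_{b,0}$ with respect to $\tilde J_{b_0,0}$. By (3), \eqref{straight} and the triangle inequality, there is a neighbourhood $B_0$ of $b_0$ such that $\|\mu_{b,t}\|_{L^\infty(D)}\|\partial T\|<\frac12$ for all $b\in B_0$ and all $t$ below a fixed positive number. Shrink $B_0$ so that $\tilde J_{b,0}$ is bounded in $C^\alpha(\overline D)$ and $g_b$ is bounded in $C^1(\overline D)$ for $b\in B_0$. Define
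\begin{equation}\label{vbt}
v_{b,t}=(\Pi_{\mu_{b,t}}g_b)\circ h_t .
\end{equation}
These functions are $\tilde J_{b,t}$-holomorphic on $D$ and jointly continuous, so they form a regular family by (Q1).

By (1) and the convergence of $h_t$, we have $\mu_{b,t}\to\mu_{b,0}$ uniformly on $B_0\times Q$ for every compact $Q\subset\overline D\setminus\Lambda_0$. The coefficients are bounded by $1$, and $\Lambda_0$ has zero area. Hence
\[
\mu_{b,t}\,\partial g_b-\bar\partial g_b=(\mu_{b,t}-\mu_{b,0})\,\partial g_b\to0\quad\text{in }L^4(D),
\]
uniformly in $b\in B_0$. Together with \eqref{projest} and $h_t\to\Id$, this shows that $v_{b,t}\to g_b$ uniformly on $B_0\times D$.
\end{proof}

\section{Construction of families of proper holomorphic embeddings}\label{sec:proof}

The functions in Theorem \ref{univalent} will come from the following limiting process.

\begin{proposition}\label{limit}
Let $J$ be a regular family of complex structures on $X$, and let $\emptyset=K_{-1}\subset K_0\subset K_1\subset\cdots$ be compact sets exhausting $X$, with $K_{n-1}\subset\Int K_n$. Let $U\subset X$ be open, and let $\varrho:U\to\RR$ be unbounded from above. Suppose that for each $n\in\ZZ_+$ we have a $J$-holomorphic function $g_n$ on $B\times\Int K_n$ such that:
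\begin{enumerate}
\item[$(a)_n$] $|g_{n+1}-g_n|<2^{-n}$ on $B\times K_{n-1}$;
\item[$(b)_n$] for all $b\in B$, the function $g_n(b,\cdot)$ is injective on $U\cap\Int K_n$ and satisfies $\Re g_n(b,\cdot)>\varrho$ there.
\end{enumerate}
Then $f=\lim g_n$ is $J$-holomorphic on $B\times X$. On $U$, every $f_b$ is injective, has no critical points, and satisfies $\Re f_b\ge\varrho$.
\end{proposition}

\begin{proof}
The sequence converges uniformly on $B\times K$ for each compact $K\subset X$, so $f$ is $J$-holomorphic and $\Re f_b\ge\varrho$ on $U$. In particular, $f_b$ is nonconstant. As $X$ is connected, $f_b$ is nonconstant near every point. If it took the same value at two points of $U$, then by Hurwitz's theorem $g_n(b,\cdot)$ would take this value near both points for large $n$, contrary to $(b)_n$. Finally, an injective holomorphic function has no critical points.
\end{proof}

We next describe the cuts and the twists. They depend only on the smooth surface $X$ and on the number $N$.

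A connected open surface is built from a disc by attaching collars and $1$-handles. We can thus choose a Morse exhaustion function $\tau_0$ on $X$ with a single local minimum, of value $-\frac12$, whose other critical points are saddles with values in $\frac12+\ZZ_+$. Put $K_{-1}=\emptyset$ and
\[
K_n=\{\tau_0\le n\},\qquad C_n=\{|\tau_0-n|\le\tfrac14\},\qquad n\in\ZZ_+ .
\]
Then $K_0$ is a disc and each $K_n$ is connected. Choose a gradient-like vector field $V_0$ for $\tau_0$, of the standard form in Morse charts, such that $V_0\tau_0=1$ on every $C_n$ and no orbit joins two saddles; see \cite[Sections 3 and 4]{M}. The last condition is arranged level by level, since only finitely many orbits issuing from saddles cross a given level. The flow of $V_0$ identifies $C_n$ with $\partial K_n\times[-\frac14,\frac14]$. We identify each component of $\partial K_n$ with $\RR/\ZZ$ and obtain coordinates $(\theta,r)$ on $C_n$, with $\tau_0=n+r$.

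Each saddle, together with its two outgoing orbits, forms a properly embedded line. One more such line consists of the minimum and two opposite orbits that do not end at saddles. Let $\Gamma_0$ be the union of all these lines. They are disjoint and locally finite, so $\Gamma_0$ is a closed submanifold of $X$. It is invariant under the flow and contains all critical points.

The backward orbit of a point outside $\Gamma_0$ tends to the minimum. It follows that every component of $\partial K_n$ meets $\Gamma_0$. Otherwise the backward flow would embed this circle in $\partial K_0\setminus\Gamma_0$, which is a union of two arcs.

To obtain parallel copies of $\Gamma_0$, coorient it and choose a vector field $Z$ on $X$ which is positively transverse to $\Gamma_0$ and has the form $\zeta(\theta)\partial_\theta$ on each component of each $C_n$. Its flow $\psi_s$ preserves every $K_n$, and so is complete. Multiply $Z$ by a positive function which is constant on each $C_n$ and sufficiently small on each of the invariant sets $K_n\setminus K_{n-1}$. Then
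\[
\Gamma_0\times[0,N+1]\to X,\qquad (x,s)\mapsto\psi_s(x),
\]
is a proper embedding.

\begin{definition}\label{cuts}
(1) For $i=1,\dots,N$ and $0<\delta<\frac12$ set
\begin{gather*}
\tau_i=\tau_0\circ\psi_{-i},\qquad V_i=(\psi_i)_*V_0,\qquad \Gamma_i=\psi_i(\Gamma_0),\\
U^i(\delta)=X\setminus\bigcup_{|s-i|\le\delta}\psi_s(\Gamma_0).
\end{gather*}

(2) Fix a smooth function $\beta:\RR\to[0,1]$ with $\beta=0$ on $(-\infty,\frac13]$ and $\beta=1$ on $[\frac23,\infty)$. For $0<t<\frac14$, the \textbf{twist} $\Theta_{n,t}$ is the diffeomorphism of $X$ which is the identity outside $C_n$ and is given on $C_n$ by
\[
\Theta_{n,t}(\theta,r)=(\theta+\beta(r/t),r).
\]
\end{definition}

The sets $X\setminus U^i(\delta)$, $i=1,\dots,N$, are closed and pairwise disjoint. Each triple $(\tau_i,V_i,\Gamma_i)$ has the properties of $(\tau_0,V_0,\Gamma_0)$ listed above, with the same sets $K_n$ and $C_n$. On $C_n$ we have $\tau_i=n+r$ and $V_i=\partial_r$. The twist $\Theta_{n,t}$ fixes $K_n$ pointwise and preserves every $\tau_i$. Given $\rho$ as in Theorem \ref{univalent}, we fix an unbounded continuous increasing function $\lambda:\RR\to(0,\infty)$ with $\lambda\circ\tau_i\ge\rho$ for all $i$.

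Until the proof of Theorem \ref{univalent} we work with a single index $i$ and drop it from the notation. The open sets $U(\delta)$ have the following properties.
\begin{enumerate}[(T1)]
\item $\overline{U(\delta')}\subset U(\delta)$ for $\delta<\delta'$, and $U(\delta)\cap C_n=(U(\delta)\cap\partial K_n)\times[-\frac14,\frac14]$.
\item The set $\partial K_n\setminus\Gamma$ is a finite union of disjoint open arcs, each of which meets $U(\delta)$ in exactly one nonempty open arc.
\item Every compact subset of $O=\Int K_n\cup(U(\delta)\cap\{\tau<n+\frac98\})$ is contained in a compact set $L\subset O$ which is Runge in $X$.
\end{enumerate}
The first two are immediate from the construction. For (T3), it suffices to join every point of $X\setminus O$ to infinity within $X\setminus O$, since filling in the holes of a compact subset of $O$ then gives a subset of $O$. From a point with $\tau\ge n+\frac98$ we follow $V$, continuing along an outgoing orbit if we arrive at a saddle. Any other point of $X\setminus O$ lies in $\psi_s(\Gamma_0\setminus\Int K_n)$ for some $s$ with $|s-i|\le\delta$. This closed set misses $O$ and has no compact component.

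During the induction we must remember how the image of $U(\delta)\cap K_n$ can be continued to infinity without meeting itself. For this purpose we attach half-strips to it. Let
\[
X_n=K_n\cup(\partial K_n\times[0,\infty))
\]
be the surface obtained by prolonging the collar $C_n$. The set $K_n\cup C_n$ is regarded as a part of both $X$ and $X_n$. On $\partial K_n\times[0,\infty)\subset X_n$ we put $\tau=n+r$ and $V=\partial_r$. Define open subsets of $X_n$ by
\begin{align*}
U_n(\delta)&=(U(\delta)\cap K_n)\cup\big((U(\delta)\cap\partial K_n)\times[0,\infty)\big),\\
Y_n(\delta)&=\Int K_n\cup U_n(\delta).
\end{align*}

\begin{definition}
Let $J$ be a regular family of complex structures on $X$. A regular family of functions $g_b:Y_n(\delta)\to\CC$ is \textbf{$(n,\delta)$-admissible for $J$} if for every $b\in B$:
\begin{enumerate}[({A}1)]
\item $g_b$ is $J_b$-holomorphic on $\Int K_n$;
\item $g_b$ is a planar embedding on $U_n(\delta)$;
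\item $\Re g_b>\lambda\circ\tau$ on $U_n(\delta)$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{start}
For every regular family $J$ on $X$ and every $\delta\in(0,\frac12)$ there is a $(0,\delta)$-admissible family.
\end{proposition}

\begin{proof}
Identify $X_0$ with $\CC$, preserving orientation, so that $K_0$ is the closed unit disc, the rays $\{\theta\}\times[0,\infty)$ are radial with $|z|=1+r$, and $-1\in\Gamma$. Then $Y_0(\delta)\subset\CC\setminus(-\infty,-1]$.

Choose smooth functions $q:[0,\infty)\to[0,\infty)$ and $\nu:[0,\infty)\to(0,1]$ with $q'>0$, such that $q(s)=s$ and $\nu(s)=1$ for $s\le\frac54$, while $q(s)\ge2\lambda(s)$ and $\nu(s)=\frac14$ for large $s$. The formula
\[
G(se^{\mathrm{i}\varphi})=q(s)e^{\mathrm{i}\nu(s)\varphi},\qquad|\varphi|\le\pi,
\]
defines a smooth planar embedding of $\CC\setminus(-\infty,-1]$. It is the identity on $\Int K_0$, and $\Re G-\lambda\circ\tau$ is bounded from below.

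Multiply the Beltrami coefficient of $J_b$ by a fixed cutoff function which equals $1$ on $K_0$ and is supported in $\{|z|<\frac54\}$. Let $w_b$ be the principal solution for the resulting structure on $\CC$. The family $w_b$ is regular by (Q1) and (Q2), and $|w_b(z)-z|<4$ by \eqref{koebe}. Hence $g_b=w_b\circ G+c$ is admissible for a sufficiently large real constant $c$.
\end{proof}

The following proposition is the inductive step. Since it allows every sufficiently thin twist, we shall be able to use one twist for all $N$ functions.

\begin{proposition}\label{step}
Let $g$ be $(n,\delta)$-admissible for a regular family $J$, and let $\delta<\delta^+<\frac12$ and $\epsilon>0$. There is a continuous function $t_0:B\to(0,\frac14)$ with the following property. For every continuous function $t$ on $B$ with $0<t\le t_0$, there is a family $g^+$ which is $(n+1,\delta^+)$-admissible for
\[
J^+_b=\Theta_{n,t(b)}^*J_b
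\]
and satisfies $|g^+-g|<\epsilon$ on $B\times K_{n-1}$.
\end{proposition}

\begin{proof}
Choose $\delta<\delta_1<\delta_2<\delta^+$, and write $\Theta_t=\Theta_{n,t}$ and
\[
Y=Y_n(\delta)\subset X_n,\qquad W=\Int K_n\cup U_{n+1}(\delta_1)\subset X_{n+1}.
\]
The proof has four parts. We embed $W$ in $Y$ by maps $\sigma_t$ which do not depend on $b$, and use them to transport the twisted complex structures to $Y$. We then make $g$ holomorphic for the transported structures by Proposition \ref{stability}. Finally, we fill in the cuts by Runge approximation.

\smallskip
\emph{Part 1: the embeddings $\sigma_t$.}
Let $I''$ be a component of $\partial K_n\setminus\Gamma$. We lift it to an open interval in $\RR$ of length at most $1$. By (T1) and (T2), the sets
\[
I=I''\cap U(\delta_1),\qquad I'=I''\cap U(\delta)
\]
are open intervals with $\overline I\subset I'$. Choose a point $p\in I'$ to the right of $\overline I$, and a smooth function $\eta:\RR\to[0,3]$ with $\eta=0$ on $\overline I$ and $\eta=3$ on $[p,\infty)$. Put $\Phi(\xi,y)=(\xi,y+\eta(\xi))$. We make these choices for each of the finitely many arcs $I''$, and take $t_1\in(0,\frac14)$ so small that $p+t_1\in I'$ for all of them.

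Choose smooth functions $a,\ell:\RR\to\RR$ such that
\begin{gather*}
a'>0,\qquad a<1,\qquad a(s)=s\ \text{ for }s\le0,\\
\ell'\ge0,\qquad \ell(r)\ge r-3,\qquad \ell(r)=0\ \text{ for }r\le2.
\end{gather*}
For $0<t<t_1$ define
\[
A_t(s)=p+t\,a\Big(\frac{s-p}{t}\Big),\qquad R_t(r)=t+t\,a\Big(\frac{r-t}{t}\Big)+\ell(r).
\]
Both functions have positive derivative. We have $A_t(s)=s$ for $s\le p$, and $A_t<p+t$ everywhere. Moreover, $R_t(r)=r$ for $r\le t$, $0\le R_t<2t$ on $[0,2]$, and $R_t(r)\ge r-3$ for all $r$.

Let $x\in W$ with $\tau(x)\ge n$. The backward orbit of $V$ through $x$ meets $\partial K_n$ at a point $\theta$ of one of the arcs $I''$. Put $r=\tau(x)-n$. The map $x\mapsto(\theta,r)$ is an injective local diffeomorphism which extends the collar coordinates. In particular, $\theta\in I$ when $r\le\frac14$. Define
\begin{equation}\label{sigma}
\sigma_t(x)=\big(\xi,\,R_t(r)+\eta(\xi)\big),\qquad\text{where }\ \xi=A_t\big(\theta+\beta(r/t)\big).
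\end{equation}
The sum $\theta+\beta(r/t)$ is taken in $\RR$. Since $\theta+1>p$ for all $\theta\in I''$, there are two possibilities.
\begin{enumerate}[(i)]
\item $\theta+\beta(r/t)<p$. Then $r<t$, $\theta\in I$ and $\inf I<\xi<p$. Near $x$ we have $\sigma_t=\Phi\circ\Theta_t$.
\item $\theta+\beta(r/t)\ge p$. Then $p\le\xi<p+t$ and $\eta(\xi)=3$.
\end{enumerate}
In both cases $\sigma_t(x)$ lies in the half-strip $I'\times[0,\infty)\subset U_n(\delta)$, and its second coordinate is at least $r$.

For $r\le t/3$ we have $\sigma_t(x)=x$. So $\sigma_t$ extends by the identity on $\Int K_n$ to a map $W\to Y$, smooth in $(t,x)$. In the coordinates $(\theta,r)$, the map \eqref{sigma} is the composition of a shear, the product map $A_t\times R_t$, and the shear $\Phi$. Different arcs $I''$ lead to disjoint half-strips. Therefore $\sigma_t:W\to Y$ is an orientation preserving open embedding, and
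\begin{equation}\label{growth}
\sigma_t(U_{n+1}(\delta_1))\subset U_n(\delta),\qquad \tau\circ\sigma_t\ge\tau .
\end{equation}

For $0\le t\le t_1$, let $\Lambda_t\subset U_n(\delta)$ be the union, over all arcs $I''$, of the compact sets
\[
\Phi\big([\inf I,p+t]\times[0,2t]\big).
\]
Then $\Lambda_0=\bigcap_{t>0}\Lambda_t$ is a finite union of disjoint smooth arcs. Let $P$ be the set of their endpoints $(p,3)$. By (i), (ii) and the bound on $R_t$,
\begin{equation}\label{inLambda}
\sigma_t\big(W\cap\{n\le\tau\le n+2\}\big)\subset\Lambda_t .
\end{equation}

\smallskip
\emph{Part 2: complex structures on $Y$.}
Let $\tilde J_{b,0}$ equal $J_b$ on $\Int K_n$ and $g_b^*\Jst$ on $U_n(\delta)$. By (A1) and (A2), this is a well defined regular family on $Y$, and $g_b$ is $\tilde J_{b,0}$-holomorphic.

Choose regular families of Riemannian metrics $\fm_b$ on $Y$ and $\fn_b$ on $X$ which determine $\tilde J_{b,0}$ and $J_b$, respectively. To be specific, take $\fn_b=\fn+\fn(J_b\,\cdot,J_b\,\cdot)$ for a fixed smooth metric $\fn$, and likewise for $\fm_b$. Set
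\[
\Omega=U(\delta_2)\cap\{\tau<n+\tfrac98\},\qquad O=\Int K_n\cup\Omega .
\]
These sets lie in $K_{n+1}\cup C_{n+1}$, so they are subsets of both $X$ and $W$. Choose a smooth function $\chi_0$ with values in $[0,1]$ and compact support in $U(\delta_1)\cap\{\tau<n+\frac54\}$, such that $\chi_0=1$ on $\Omega$. Extend $\kappa_t=\chi_0\circ\sigma_t^{-1}$ by zero to $Y$. Let $\tilde J_{b,t}$ be the complex structure determined by the metric
\begin{equation}\label{metric}
\fm_{b,t}=(1-\kappa_t)\,\fm_b+\kappa_t\,(\sigma_t)_*\Theta_t^*\fn_b .
\end{equation}
This is a regular family parametrised by $B\times(0,t_1)$. We check conditions (1)--(3) of Proposition \ref{stability}.

On $\Int K_n$, both metrics on the right of \eqref{metric} determine $J_b$. By \eqref{inLambda}, the rest of $\supp\kappa_t$ lies in $\Lambda_t$. This proves (1). It also shows that
\begin{equation}\label{hol}
\sigma_t:(O,\Theta_t^*J_b)\to(Y,\tilde J_{b,t})\quad\text{is holomorphic.}
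\end{equation}

Let $Q\subset Y\setminus P$ be compact. For small $t$ it misses the rectangles $[p,p+t]\times[3,3+2t]$. Every point of $(Q\cap\supp\kappa_t)\setminus\Int K_n$ is then of the form $\sigma_t(x)$ with $x$ as in case (i), and at such a point
\[
(\sigma_t)_*\Theta_t^*\fn_b=\Phi_*\fn_b .
\]
The right hand side does not depend on $t$. It is comparable with $\fm_b$ on the compact set $\Phi([\inf I,p]\times[0,\frac14])$, which contains the point in question. So $\fm_{b,t}$ is comparable with $\fm_b$ on $Q$, uniformly for small $t$. This proves (2).

Finally, let $Q\subset Y$ be compact and $c>1$. For $b$ near $b_0$ we have $c^{-1}\fm_{b_0}\le\fm_b\le c\,\fm_{b_0}$ on $Q$, and $c^{-1}\fn_{b_0}\le\fn_b\le c\,\fn_{b_0}$ on $K_{n+2}$. Since $\kappa_t$, $\sigma_t$ and $\Theta_t$ do not depend on $b$, it follows that $c^{-1}\fm_{b_0,t}\le\fm_{b,t}\le c\,\fm_{b_0,t}$ on $Q$ for all $t$. This proves (3).

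\smallskip
\emph{Part 3: correction of $g$.}
We make the following choices, none of which depends on $b$ or $t$. The cutoff functions are smooth and take values in $[0,1]$.
\begin{itemize}
\item $\chi_1$ has compact support in $U_n(\delta)$ and equals $1$ near $\Lambda_{t_1}\cup(\overline{U(\delta_1)}\cap K_n)$.
\item $\chi_2$ has compact support in $\Omega$ and equals $1$ on $\overline{U(\delta^+)}\cap K_{n+1}$.
\item $L\subset O$ is a compact Runge set in $X$ with $K_{n-1}\cup\supp\chi_2\subset\Int L$. It exists by (T3).
\item $D\Subset Y$ is an open set containing $\supp\chi_1\cup(L\cap K_n)$.
\end{itemize}
By \eqref{inLambda}, for all $t$ we have
\begin{equation}\label{inclusions}
\sigma_t(L)\subset D,\qquad \sigma_t(\Omega)\subset\{\chi_1=1\}.
\end{equation}

Let $\epsilon_1$ be the function given by Proposition \ref{patch} for the family $g$ on $U_n(\delta)$, the cutoff $\chi_1$, the set $C=\Lambda_{t_1}$ and the neighbourhood $D\cap U_n(\delta)$. Using (A3), decrease it so that
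\[
\epsilon_1(b)<\epsilon/2,\qquad \epsilon_1(b)<\min_{\supp\chi_1}(\Re g_b-\lambda\circ\tau).
\]
Proposition \ref{stability} now gives a continuous function $t_0:B\to(0,t_1)$ and a regular family of $\tilde J_{b,t}$-holomorphic functions $v_{b,t}$ on $D$, $0<t\le t_0(b)$, with $|v_{b,t}-g_b|<\epsilon_1(b)$. We show that $t_0$ has the required property.

Let $t$ be a continuous function on $B$ with $0<t\le t_0$. Write $v_b=v_{b,t(b)}$, and set
\[
u_b=\big(g_b+\chi_1(v_b-g_b)\big)\circ\sigma_{t(b)}\qquad\text{on }U_{n+1}(\delta_1).
\]
By the choice of $\epsilon_1$, the function in parentheses is a planar embedding of $U_n(\delta)$ whose real part exceeds $\lambda\circ\tau$. By \eqref{growth}, and since $\lambda$ is increasing, $u$ is a regular family of planar embeddings with
\begin{equation}\label{ugrowth}
\Re u_b>\lambda\circ\tau\quad\text{on }U_{n+1}(\delta_1).
\end{equation}
By \eqref{hol} and \eqref{inclusions}, the function $(b,x)\mapsto v_b(\sigma_{t(b)}(x))$ is defined and $J^+$-holomorphic on a neighbourhood of $B\times(L\cup\Omega)$ in $B\times X$. It agrees with $u$ on $B\times\Omega$. In particular, $u_b^*\Jst=J_b^+$ on $\Omega$.

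\smallskip
\emph{Part 4: Runge approximation.}
Let $\epsilon_2$ be the function given by Proposition \ref{patch} for the family $u$, the cutoff $\chi_2$, the set $C=\emptyset$ and the neighbourhood $\Omega\cap\Int L$. Using \eqref{ugrowth}, decrease it so that
\[
\epsilon_2(b)<\epsilon/2,\qquad \epsilon_2(b)<\min_{\supp\chi_2}(\Re u_b-\lambda\circ\tau).
\]
By Theorem \ref{runge}, there is a $J^+$-holomorphic function $f$ on $B\times X$ with
\[
|f_b-v_b\circ\sigma_{t(b)}|<\epsilon_2(b)\quad\text{on }L.
\]
It is regular by (Q1). Define
\[
g_b^+=\begin{cases}
f_b&\text{on }\Int K_{n+1},\\
u_b+\chi_2(f_b-u_b)&\text{on }U_{n+1}(\delta^+).
\end{cases}
\]
On the intersection of these two open sets we have $\chi_2=1$, so $g^+$ is a well defined regular family on $Y_{n+1}(\delta^+)$. Condition (A1) is clear, and (A2) and (A3) follow from the choice of $\epsilon_2$. On $K_{n-1}$ the map $\sigma_{t(b)}$ is the identity, so there
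\[
|g_b^+-g_b|\le|f_b-v_b|+|v_b-g_b|<\epsilon.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{univalent}: continuous families]
We first reduce to a metrisable parameter space, as in \cite[Remark 1.4]{F}. Let $\mathcal J$ be the set of all complex structures on $X$, with the topology of $C^\alpha$ convergence on compact sets. It is metrisable, its tautological family is regular, and $b\mapsto J_b$ is a continuous map $B\to\mathcal J$. A solution for $\mathcal J$ pulls back to a solution for $B$. We may therefore assume that $B$ is metrisable and $J$ is regular.

Choose numbers $0<\delta_0<\delta_1<\dots<\frac13$ and put $J^0=J$. For each $i=1,\dots,N$, Proposition \ref{start} gives a family $g^i_0$ which is $(0,\delta_0)$-admissible for $J^0$ with respect to the $i$-th system of cuts.

Suppose that $J^n$ and families $g_n^1,\dots,g_n^N$, $(n,\delta_n)$-admissible for $J^n$, have been found. Apply Proposition \ref{step} to each of them with $\delta^+=\delta_{n+1}$ and $\epsilon=2^{-n}$. Let $s_n:B\to(0,\frac14)$ be the minimum of the $N$ resulting functions $t_0$, and put
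\[
J_b^{n+1}=\Theta_{n,s_n(b)}^*J_b^n .
\]
We obtain families $g^i_{n+1}$ which are $(n+1,\delta_{n+1})$-admissible for $J^{n+1}$ and satisfy $|g_{n+1}^i-g_n^i|<2^{-n}$ on $B\times K_{n-1}$. This completes the induction.

Let $\Psi_b$ be the diffeomorphism of $X$ which equals $\Theta_{n,s_n(b)}$ on $C_n$ for every $n$ and is the identity elsewhere. Both $\Psi_b(x)$ and $\Psi_b^{-1}(x)$ are continuous in $(b,x)$, and $\tau_i\circ\Psi_b=\tau_i$. The regular family $\Psi_b^*J_b$ agrees with $J^n_b$ on $K_n$. We can thus apply Proposition \ref{limit} to this family and the sequence $(g_n^i)_n$, with $U=U^i(\frac13)$ and $\varrho=\lambda\circ\tau_i$. Note that $\varrho$ is unbounded on $U$ by (T2). Let $f^i$ be the limit, and set
\[
F_i(b,x)=f^i\big(b,\Psi_b^{-1}(x)\big),\qquad E_{i,b}=\Psi_b\big(X\setminus U^i(\tfrac13)\big).
\]
Then $F_i$ is $J$-holomorphic, and the closed sets $E_{1,b},\dots,E_{N,b}$ are pairwise disjoint. On $X\setminus E_{i,b}$, the function $F_i(b,\cdot)$ is injective, has no critical points, and has real part at least $\lambda\circ\tau_i\ge\rho$.
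\end{proof}

\begin{proof}[Proof of Theorem \ref{univalent}: smooth families]
Let $B$ be a smooth manifold and let $J$ be smooth. Choose a Riemannian metric on $B$ to measure derivatives, and exhaust $B$ by compact sets $B_n\subset\Int B_{n+1}$. We repeat the construction over $B$ itself, with smooth partitions of unity and with smooth positive functions $s_n$ below the functions $t_0$. We show that the families $g_n^i$ can be chosen smooth and such that
\begin{equation}\label{smoothconv}
|\nabla_b^{\,j}(g^i_{n+1}-g^i_n)|<2^{-n}\quad\text{on }B_n\times K_{n-1},\qquad 0\le j\le n.
\end{equation}
The limits $f^i$ then have continuous derivatives of all orders in $b$, so they are smooth by Theorem \ref{runge}(b). As $\Psi_b^{-1}(x)$ is smooth in $(b,x)$, the functions $F_i$ are smooth.

Principal solutions and the operators $\Pi_\mu$ depend analytically on $\mu$. Together with Theorem \ref{runge}(b), this shows that for smooth data the family $w_b$ in Proposition \ref{start}, and the families $h_t$ and $v_{b,t}$ in Proposition \ref{stability}, are smooth in all variables for $t>0$. It remains to examine the two approximations in the proof of Proposition \ref{step}, whose notation we now use.

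Consider first Part 3. We claim that, as $t\to0$, every derivative in $b$ of $v_{b,t}-g_b$ tends to zero, uniformly on $D$ and locally uniformly in $b$. The partition of unity in the proof of Proposition \ref{stability} does not depend on $t$. So it suffices to treat a local family \eqref{vbt}, with $b$ in a small relatively compact coordinate ball about $b_0$.

For every multi-index $\gamma$ there is a constant $c_\gamma$ such that, as quadratic forms, $|\partial_b^\gamma\fm_b|\le c_\gamma\fm_{b_0}$ on $\overline D$ and $|\partial_b^\gamma\fn_b|\le c_\gamma\fn_{b_0}$ on $K_{n+2}$. The objects $\kappa_t$, $\sigma_t$, $\Theta_t$ and $h_t$ do not depend on $b$. Hence \eqref{metric} gives
\[
\big|\partial_b^\gamma\,(h_t)_*\fm_{b,t}\big|\le c_\gamma\,(h_t)_*\fm_{b_0,t}\quad\text{on }D
\]
for all small $t$. In the same way, $(h_t)_*\fm_{b,t}$ is uniformly comparable with $(h_t)_*\fm_{b_0,t}$. By \eqref{straight}, the latter metric becomes uniformly comparable with $\fm_{b_0}$ after multiplication by a positive function which does not depend on $b$.

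The Beltrami coefficient is a smooth function of the metric and is unchanged by scaling. Therefore each $\partial_b^\gamma\mu_{b,t}$ is bounded in $L^\infty(D)$ independently of $t$. By \eqref{proj} and \eqref{vbt}, so is each $\partial_b^\gamma v_{b,t}$. Since $v_{b,t}-g_b\to0$ uniformly, the interpolation inequalities for derivatives in $b$ prove the claim.

We now choose $s_n$ to be equal to a sufficiently small constant near $B_n$. By the claim, the derivatives in $b$ of $v_{b,s_n(b)}-g_b$ of order at most $n$ are then smaller than $2^{-n-1}$ on $B_n\times K_{n-1}$, for all $N$ indices.

In Part 4, Theorem \ref{runge}(b) with $l=n+1$ gives a function $f$ which approximates $v_b\circ\sigma_{s_n(b)}$ on $L$ as closely as we wish, together with the derivatives in $b$ of order at most $l$. We still have to make $f$ smooth. Only its restriction to a smoothly bounded domain $D'\Subset X$ containing $K_{n+2}$ is used, and $b\mapsto f_b\in W^{1,4}(D')$ is of class $C^l$.

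Near a point $b_0\in B$, let $\mu_b$ be the Beltrami coefficient of $J_b^+$ with respect to $J_{b_0}^+$. The operators $\Pi_{\mu_b}$ on $W^{1,4}(D')$ are defined for $b$ near $b_0$, depend smoothly on $b$, and satisfy $\Pi_{\mu_b}f_b=f_b$. Mollifying $b\mapsto f_b$ and applying $\Pi_{\mu_b}$, we obtain smooth $J^+$-holomorphic functions which converge to $f$ on a fixed neighbourhood of $b_0$, together with the derivatives in $b$ of order at most $l$. A locally finite smooth partition of unity combines such local approximations into a smooth $J^+$-holomorphic function on $B\times D'$, as close to $f$ as we wish in the fine $C^l$ topology in $b$. Using it in place of $f$, we obtain a smooth admissible family $g^+$ for which \eqref{smoothconv} holds.
\end{proof}

\end{document}
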